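\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[Simple finite Jordan pseudoalgebras]
{An Elementary Classification of Simple Finite Jordan Pseudoalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kolesnikov's description of simple finite Jordan
pseudoalgebras over $H=U(\mathfrak h)$ and $H=U(\mathfrak h)\#\Bbbk[\Gamma]$.
The Jordan identity provides a finite-dimensional subspace invariant under all
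multiplication operators, and a minimal such subspace generates a current
pseudoalgebra. Neither the Tits--Kantor--Koecher construction nor any
classification theorem is needed. The proof works for every Lie algebra
$\mathfrak h$ over any field $\Bbbk$ of characteristic different from $2$ and~$3$.
\end{abstract}

\subjclass[2020]{17C50, 17B69, 16T05}
\maketitle

\section{Introduction}

Conformal algebras were introduced in \cite{K} to axiomatize the singular part of
the operator product expansion. They are modules over $\Bbbk[D]$, and replacing
$\Bbbk[D]$ by a cocommutative Hopf algebra $H$ leads to the pseudoalgebras of
\cite{BDK}. The easiest examples are the current pseudoalgebras
$\Cur A=H\otimes A$, where $A$ is an ordinary algebra. A basic question about any
variety is whether it has other simple pseudoalgebras that are finite, i.e.,
finitely generated over~$H$.

For Lie algebras it does. The simple finite objects were found in \cite{DK} for
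$H=\mathbb C[D]$ and in \cite{BDK} for $H=U(\mathfrak h)$, $\dim\mathfrak h<\infty$,
by means of the Cartan--Guillemin theory of linearly compact Lie algebras. For
Jordan algebras only currents occur. This was proved by Zelmanov \cite{Z} for
conformal algebras and by Kolesnikov \cite{Kol09} for pseudoalgebras over
$U(\mathfrak h)$. The latter paper also treats
$H=U(\mathfrak h)\#\mathbb C[\Gamma]$, where the answer is a direct sum of currents
permuted transitively by~$\Gamma$. Both authors pass to a Lie object by the
Tits--Kantor--Koecher (TKK) construction, apply the Lie classification, and then
recover the Jordan product. The approach of Kac and Retakh \cite{KR}, which covers
conformal superalgebras, works with annihilation algebras. It also depends on the
TKK construction and on the theory of linearly compact Lie superalgebras.

In this paper, we prove both theorems of \cite{Kol09}
(Theorems~\ref{thm:U} and~\ref{thm:smash} below) without leaving the given Jordan
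pseudoalgebra~$J$. There are two steps. First, a skew-symmetry argument shows that
$J$ has a nonzero finite-dimensional subspace invariant under all multiplication
operators. Second, if $J$ is simple over $U(\mathfrak h)$ and $V$ is a minimal such
subspace, then a comparison of leading terms shows that $J=\Cur V$. The only
structural result we use is the Poincar\'e--Birkhoff--Witt theorem. As a
by-product, the field need not be $\mathbb C$, the dimension of $\mathfrak h$ may be
infinite, and in the smash product case $J$ need only be finite over $H$ rather
than over $U(\mathfrak h)$.

The idea of the first step is classical. It underlies Jacobson's theorem that a
finite-dimensional Jordan algebra has a finite-dimensional universal multiplication
envelope \cite{J}, and Proposition~\ref{prop:locfin} is a counterpart of the local
finiteness of Jordan coalgebras due to Anquela, Cort\'es and Montaner \cite{ACM}.
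The second step is akin to the irreducibility of the standard modules over current
algebras (cf.\ \cite{CK}); leading monomials are also used, for another purpose, in
\cite{Kol09}. The passage from $U(\mathfrak h)\#\Bbbk[\Gamma]$ to $U(\mathfrak h)$
comes from \cite[Section~5]{BDK}. We prove what we need of all these facts.

Section~\ref{sec:prelim} fixes the notation. The first step is carried out in
Section~\ref{sec:mult}. Section~\ref{sec:structure} contains the second step and
the two classification theorems.

\section{Preliminaries on Hopf algebras and pseudoalgebras}\label{sec:prelim}

Throughout, $\Bbbk$ is a field of characteristic different from $2$ and~$3$.
Characteristic $3$ is excluded only so that Jordan algebras are defined by
multilinear identities.

\subsection{Hopf algebras}

Let $H$ be a cocommutative Hopf algebra with coproduct
$\Delta(h)=h_{(1)}\otimes h_{(2)}$, counit $\varepsilon$ and antipode~$S$. The
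iterated coproduct $\Delta^{[n]}:H\to H^{\otimes n}$, where $\Delta^{[1]}=\id$,
makes $H^{\otimes n}$ a right $H$-module. For a left $H$-module $M$ we always
identify
\begin{equation}\label{eq:ident}
H^{\otimes n}\otimes M=H^{\otimes (n+1)}\otimes_H M
\qquad\text{via}\qquad F\otimes m\mapsto (F\otimes 1)\otimes_H m .
\end{equation}
This is the usual Fourier transform \cite{BDK}. Its inverse is
\[
(f_1\otimes\dots\otimes f_n\otimes g)\otimes_H m\mapsto
f_1S(g_{(1)})\otimes\dots\otimes f_nS(g_{(n)})\otimes g_{(n+1)}m .
\]
For $B\in H^{\otimes n}\otimes M$ and a linear functional $y$ on $H^{\otimes n}$,
put $\langle y,B\rangle=(y\otimes\id)(B)\in M$.

\subsection{Pseudoalgebras}

\begin{definition}[\cite{BDK}]
A \emph{pseudoalgebra} over $H$ is a left $H$-module $P$ with an $H$-bilinear map
$*:P\otimes P\to(H\otimes H)\otimes_H P$. It is \emph{commutative} if $b*a$ is
obtained from $a*b$ by interchanging the two copies of~$H$, and \emph{finite} if
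the module $P$ is finitely generated.
\end{definition}

By \eqref{eq:ident} we may write $a*b=\sum_i h_i\otimes c_i\in H\otimes P$. In this
notation, bilinearity and commutativity read, respectively,
\begin{align}
fa*gb&=\sum_i fh_iS(g_{(1)})\otimes g_{(2)}c_i,\qquad f,g\in H,\label{eq:bilin}\\
b*a&=\sum_i S(h_{i(1)})\otimes h_{i(2)}c_i.\label{eq:comm}
\end{align}
A product of $n$ elements of $P$ lies in $H^{\otimes(n-1)}\otimes P$. The standard
rule for multiplying such products becomes
\begin{equation}\label{eq:long}
(F\otimes a)*(G\otimes b)=\sum_i (F\otimes 1)\Delta^{[n]}(h_i)\otimes G\otimes c_i,
\qquad F\in H^{\otimes(n-1)},\ G\in H^{\otimes(m-1)}.
\end{equation}

An \emph{ideal} of a commutative pseudoalgebra $P$ is an $H$-submodule $N$ with
$P*N\subseteq H\otimes N$. We call $P$ \emph{simple} if $P*P\ne0$ and its only
ideals are $0$ and~$P$.

\subsection{Jordan pseudoalgebras}

A commutative algebra is Jordan if and only if
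\[
a(b(cd))+c(b(ad))+(b(ac))d=(ab)(cd)+(ac)(bd)+(cb)(ad),
\]
see \cite{ZSSS}. Accordingly, a commutative pseudoalgebra $J$ is \emph{Jordan} if
\begin{multline}\label{eq:jordan}
a*(b*(c*d))+\sigma_{13}\bigl(c*(b*(a*d))\bigr)+\sigma_{12}\bigl((b*(a*c))*d\bigr)\\
=(a*b)*(c*d)+\sigma_{23}\bigl((a*c)*(b*d)\bigr)+\sigma_{13}\bigl((c*b)*(a*d)\bigr)
\end{multline}
in $H^{\otimes3}\otimes J$, where $\sigma_{ij}$ interchanges the $i$th and $j$th
copies of~$H$. This is the defining identity of \cite{Kol09}, with commutativity
used to put $d$ last in every term.

\begin{example}\label{ex:cur}
Let $A$ be an ordinary algebra. The \emph{current pseudoalgebra}
$\Cur A=\Cur^H A$ is the free $H$-module generated by the space $A$, with
$u*v=1\otimes uv$ for $u,v\in A$. By \eqref{eq:long}, a $*$-monomial in elements of
$A$ equals $1\otimes\dots\otimes1\otimes w$, where $w$ is the same monomial computed
in~$A$. Hence $A$ is Jordan whenever $\Cur A$ is.
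\end{example}

\section{Multiplication operators on finite Jordan pseudoalgebras}\label{sec:mult}

Let $P$ be a commutative pseudoalgebra. For $a\in P$ and $x\in H^*$, define a
$\Bbbk$-linear operator on $P$ by
\[
L_{a,x}\,b=\langle x,a*b\rangle .
\]
Denote by $\LL\subseteq\End_\Bbbk P$ the linear span of these operators, and by
$\LL^k$ the span of the products of $k$ of them.

\begin{definition}
A $\Bbbk$-subspace $V\subseteq P$ is \emph{invariant} if $\LL V\subseteq V$ or,
equivalently, $P*V\subseteq H\otimes V$. It is \emph{minimal} if, in addition,
$V\neq0$ and $V$ contains no invariant subspaces other than $0$ and~$V$.
\end{definition}

Ideals are precisely the invariant $H$-submodules. By \eqref{eq:bilin}, if $V$ is
invariant then $HV$ is an ideal.

\begin{lemma}\label{lem:skew}
In a Jordan pseudoalgebra $J$ we have $T_1T_2T_3+T_3T_2T_1\in\LL+\LL^2$ for all
$T_1,T_2,T_3\in\LL$.
\end{lemma}

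\begin{proof}
Given $A\in H^{\otimes(n-1)}\otimes J$ and $x\in(H^{\otimes n})^*$, there is an
operator $T\in\LL$ such that
\[
\langle x\otimes y,A*B\rangle=T\langle y,B\rangle
\qquad\text{for all } B\in H^{\otimes(m-1)}\otimes J,\ y\in(H^{\otimes(m-1)})^*.
\]
Indeed, for $A=F\otimes a$, formula \eqref{eq:long} gives $T=L_{a,x'}$ with
$x'(h)=x\bigl((F\otimes1)\Delta^{[n]}(h)\bigr)$. In particular, $T=L_{a,x}$ when
$n=1$ and $A=a$.

Now pair \eqref{eq:jordan} with $x\otimes y\otimes z$, where $x,y,z\in H^*$, and
regard each term as an operator applied to~$d$. The first two terms give
$L_{a,x}L_{b,y}L_{c,z}+L_{c,z}L_{b,y}L_{a,x}$. The third gives an element of $\LL$,
and each term on the right gives an element of~$\LL^2$. The lemma follows by
linearity.
\end{proof}

\begin{proposition}\label{prop:locfin}
Every element of a finite Jordan pseudoalgebra $J$ lies in a finite-dimensional
invariant subspace.
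\end{proposition}

\begin{proof}
Let $a_1,\dots,a_r$ generate $J$ over $H$, and let $d\in J$. By \eqref{eq:bilin},
$\LL d$ is spanned by the coefficients of the tensors $a_1*d,\dots,a_r*d$, so it is
finite-dimensional. As this holds for every element of $J$, all the spaces
$M_n=\Bbbk d+\LL d+\dots+\LL^nd$ are finite-dimensional.

Put $m=\dim\LL d$ and $n=2m+1$, and consider the multilinear map
\[
\Phi(T_1,\dots,T_n)=T_n\cdots T_2T_1d+M_{n-1}\in M_n/M_{n-1},\qquad T_i\in\LL .
\]
By Lemma~\ref{lem:skew}, interchanging $T_i$ and $T_{i+2}$ changes the sign
of~$\Phi$. Thus $\Phi$ is alternating in the $m+1$ arguments $T_1,T_3,\dots,T_n$.
It vanishes if $T_1$ lies in $\LL_0=\{T\in\LL\mid Td=0\}$, and therefore if any of
these $m+1$ arguments does. So in these arguments $\Phi$ is an alternating function
on $\LL/\LL_0$, a space of dimension~$m$. Hence $\Phi=0$, that is, $M_n=M_{n-1}$,
and $M_{n-1}$ is invariant.
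\end{proof}

\begin{corollary}\label{cor:V}
A simple finite Jordan pseudoalgebra $J$ has a finite-dimensional minimal invariant
subspace $V$. Moreover, $J=HV$ and $J*V\ne0$.
\end{corollary}

\begin{proof}
Take a nonzero invariant subspace $V$ of the least dimension. The ideal $HV$
equals~$J$. If $J*V=0$, then $J*J=0$ by \eqref{eq:bilin}, contrary to simplicity.
\end{proof}

\section{Structure of simple Jordan pseudoalgebras}\label{sec:structure}

\subsection{The case $H=U(\mathfrak h)$}

Here $\mathfrak h$ is an arbitrary Lie algebra over~$\Bbbk$. Fix an ordered basis
of $\mathfrak h$, and let $\{e^\alpha\}$ be the corresponding
Poincar\'e--Birkhoff--Witt basis of $H$, indexed by finitely supported
multi-indices. We order the multi-indices first by the degree $|\alpha|$ and then
lexicographically. This total order is compatible with addition. Let $H_{<\alpha}$
be the span of the $e^\gamma$ with $\gamma<\alpha$. Then
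\begin{equation}\label{eq:pbw}
\Delta(e^\gamma)=\sum_\nu\binom{\gamma}{\nu}e^\nu\otimes e^{\gamma-\nu},
\qquad
e^\mu S(e^\nu)\equiv(-1)^{|\nu|}e^{\mu+\nu}\pmod{H_{<\mu+\nu}},
\end{equation}
where the sum is over the $\nu$ such that $\nu$ and $\gamma-\nu$ have nonnegative
entries.

\begin{theorem}\label{thm:U}
Every simple finite Jordan pseudoalgebra over $H=U(\mathfrak h)$ is isomorphic to
$\Cur\mathfrak j$ for some simple finite-dimensional Jordan algebra~$\mathfrak j$.
\end{theorem}

The remaining part of the argument uses only commutativity.

\begin{proposition}\label{prop:min}
Let $P$ be a commutative pseudoalgebra over $H=U(\mathfrak h)$, and let $V$ be a
finite-dimensional minimal invariant subspace with $P*V\ne0$. Then
\begin{enumerate}
\item[(i)] the natural map $H\otimes V\to HV$ is bijective, and $HV$ is a minimal
ideal of~$P$;
\item[(ii)] $V$ has a product such that $u*v=1\otimes uv$ for all $u,v\in V$.
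\end{enumerate}
Thus $HV=\Cur V$.
\end{proposition}

\begin{proof}
For $a\in P$ and $v\in V$, write $a*v=\sum_\mu e^\mu\otimes T_\mu v$, where the
operators $T_\mu\in\End V$ depend on $a$ and almost all of them are zero. By
\eqref{eq:bilin} and \eqref{eq:pbw},
\begin{equation}\label{eq:main}
a*e^\gamma v=\sum_{\mu,\nu}\binom{\gamma}{\nu}\,
e^\mu S(e^\nu)\otimes e^{\gamma-\nu}T_\mu v .
\end{equation}
Separating the terms with $\nu=0$, we obtain
\begin{equation}\label{eq:lower}
L(e^\gamma v)\equiv e^\gamma Lv\pmod{H_{<\gamma}V},\qquad L\in\LL,\ v\in V.
\end{equation}

(i) We claim that if an ideal $N$ contains a sum $\sum_\gamma e^\gamma v_\gamma$
with $v_\gamma\in V$ not all zero, then $N\cap V\ne0$. Let $\beta$ be the largest
index with $v_\beta\ne0$, and put
\[
W=\{v\in V\mid e^\beta v\in N+H_{<\beta}V\}.
\]
By \eqref{eq:lower}, the space $H_{<\beta}V$ is invariant, and hence so is~$W$.
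Since $v_\beta\in W$, minimality gives $W=V$.

Choose $a\in P$ with $a*V\ne0$. Let $\alpha$ be the largest index with
$T_\alpha\ne0$, and choose $v\in V$ with $T_\alpha v\ne0$. As $v\in W$, the ideal
$N$ contains an element $w\in e^\beta v+H_{<\beta}V$. Expand $a*w$ by
\eqref{eq:main}. Every nonzero term has $\mu\le\alpha$ and $\nu\le\gamma\le\beta$.
So $\mu+\nu\le\alpha+\beta$, with equality only for $\mu=\alpha$ and
$\nu=\gamma=\beta$. By \eqref{eq:pbw},
\[
a*w\equiv(-1)^{|\beta|}e^{\alpha+\beta}\otimes T_\alpha v
\pmod{H_{<\alpha+\beta}\otimes P}.
\]
Since $a*w\in H\otimes N$, we get $0\ne T_\alpha v\in N\cap V$, as claimed.

For $N=0$, the claim shows that $H\otimes V\to HV$ is injective. For a nonzero
ideal $N\subseteq HV$, it shows that the invariant subspace $N\cap V$ is nonzero.
Then $N\supseteq V$, and so $N=HV$.

(ii) Let $u,v\in V$ and $u*v=\sum_\mu e^\mu\otimes c_\mu$, where $c_\mu\in V$.
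Pairing \eqref{eq:comm} with the counit gives
\[
\sum_\mu e^\mu c_\mu=\langle\varepsilon,v*u\rangle=L_{v,\varepsilon}\,u\in V .
\]
By (i), $c_\mu=0$ for all $\mu\ne0$. Put $uv=c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Let $J$ be the given pseudoalgebra, and take $V$ as in Corollary~\ref{cor:V}. By
Proposition~\ref{prop:min}, $J=HV=\Cur V$. The finite-dimensional algebra $V$ is
Jordan by Example~\ref{ex:cur}. It is simple, because $J*J\ne0$ and each ideal
$\mathfrak a$ of $V$ gives the ideal $H\mathfrak a$ of~$J$.
\end{proof}

For $\dim\mathfrak h=1$ we recover Zelmanov's theorem.

\begin{corollary}[\cite{Z}]
The simple finite Jordan conformal algebras are all of the form $\Cur\mathfrak j$,
with $\mathfrak j$ simple and finite-dimensional. \qed
\end{corollary}

\subsection{The case $H=U(\mathfrak h)\#\Bbbk[\Gamma]$}

Let a group $\Gamma$ act on $U=U(\mathfrak h)$ by Hopf algebra automorphisms. The
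smash product is $H=\bigoplus_{g\in\Gamma}Ug$, where $\Delta(g)=g\otimes g$ and
conjugation by $g$ induces the given action on~$U$. Let $p:H\to U$ be the
projection onto the summand with $g=1$. For an $H$-pseudoalgebra $J$, denote by
$J_0$ the $U$-module $J$ with the operation
\[
a\bullet b=(p\otimes\id)(a*b)\in U\otimes J .
\]

\begin{lemma}[cf.\ {\cite[Section~5]{BDK}}]\label{lem:restrict}
If $J$ is a Jordan $H$-pseudoalgebra, then $J_0$ is a Jordan $U$-pseudoalgebra.
If $a\bullet b=\sum_i f_i\otimes c_i$, then
\begin{equation}\label{eq:gamma}
ga\bullet gb=\sum_i gf_ig^{-1}\otimes gc_i\quad(g\in\Gamma),
\qquad
a*b=\sum_{g\in\Gamma}(g^{-1}\otimes1)(ga\bullet b).
\end{equation}
In particular, $J$ and $J_0$ have the same invariant subspaces.
\end{lemma}

\begin{proof}
The map $p$ is $U$-linear on both sides, so \eqref{eq:bilin} passes to $\bullet$.
So does \eqref{eq:comm}, since $h\otimes c\mapsto S(h_{(1)})\otimes h_{(2)}c$ sends
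$Ug\otimes J$ into $Ug^{-1}\otimes J$. In \eqref{eq:long}, choose each $h_i$ in one
of the summands $Ug$. The last tensor factor of $(F\otimes1)\Delta^{[n]}(h_i)$ then
lies in $Ug$, and $p$ kills it unless $g=1$. By induction on the length, applying
$p$ to all copies of $H$ turns a $*$-monomial into the same $\bullet$-monomial.
This gives \eqref{eq:jordan} for~$J_0$. Finally, \eqref{eq:gamma} follows from
\eqref{eq:bilin}, because $p(ghg^{-1})=gp(h)g^{-1}$ and $h=\sum_g g^{-1}p(gh)$ for
$h\in H$.
\end{proof}

\begin{theorem}\label{thm:smash}
Let $J$ be a simple finite Jordan pseudoalgebra over
$H=U(\mathfrak h)\#\Bbbk[\Gamma]$. Then $J_0$ is a direct sum of ideals,
\[
J_0=\bigoplus_{i\in\Lambda}\Cur^{U(\mathfrak h)}\mathfrak j_i ,
\]
which are permuted transitively by $\Gamma$, and the $\mathfrak j_i$ are pairwise
isomorphic simple finite-dimensional Jordan algebras. If $J$ is finitely generated
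over $U(\mathfrak h)$, then $\Lambda$ is finite.
\end{theorem}

\begin{proof}
Take $V$ as in Corollary~\ref{cor:V}. By Lemma~\ref{lem:restrict}, $V$ is a minimal
invariant subspace of $J_0$ and $J\bullet V\ne0$. Proposition~\ref{prop:min} shows
that $I=UV=\Cur^UV$ is a minimal ideal of $J_0$, and $V$ is a Jordan algebra by
Example~\ref{ex:cur}. By \eqref{eq:gamma}, each $gI=\Cur^U(gV)$ is also a minimal
ideal, and $g:V\to gV$ is an isomorphism of algebras. Moreover,
$J=HV=\sum_g gI$.

Let $K$ be the sum of those $gI$ that differ from~$I$, so that $J=I+K$. Distinct
minimal ideals have zero intersection and hence zero product, so $K\bullet I=0$.
Since $J\bullet I\ne0$, it follows that $I\bullet I\ne0$. Thus $V^2\ne0$ and
$I\not\subseteq K$, whence $I\cap K=0$. Translating by $\Gamma$, we see that the sum
of the distinct ideals $gI$ is direct.

If $\mathfrak a$ is an ideal of the algebra $V$, then
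$I\bullet\mathfrak a\subseteq U\otimes\mathfrak a$ and $K\bullet\mathfrak a=0$. So
$\mathfrak a$ is invariant, and it equals $0$ or~$V$. Therefore $V$ is simple. The
last assertion holds because a finitely generated module is not an infinite direct
sum of nonzero submodules.
\end{proof}

\end{document}
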